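\documentclass[aps,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Critical Coarse Grain of the Most Probable Word Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The most probable frequency $f_c$ of a word, the mode of its rate over documents, has been proposed as a criterion for the core lexicon. We determine how precisely $f_c$ can be measured from binomial word counts. We construct a confidence interval that is valid for any number of documents of any lengths, assuming only that the distribution of rates has one peak. In a wide range of corpora there is a sharp transition at the coarse grain $\Delta_c=2j_1\sqrt{f_c(1-f_c)}/n_*$. Here $n_*$ is given explicitly by the document lengths and the exponent $\beta$ of the peak, and $j_1$ is the first positive zero of the Bessel function $J_{(\beta-1)/2}$. Our interval locates $f_c$ to within any grain above $\Delta_c$, without knowledge of $\beta$, and no valid interval does so below $\Delta_c$. For a bell-shaped peak the constant $2j_1$ equals $2\pi$.
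\end{abstract}

\pacs{89.70.+c, 02.50.Tt, 05.40.-a}

\maketitle

Counts of words in a corpus are the usual basis for deciding which words a dictionary or a language course should cover first. The average count is a poor guide, since a handful of texts on one topic can dominate it. For this reason the rate of a word is modeled as a quantity that changes between documents \cite{CG}, and robust averages have been developed \cite{Sh}. Volchenkov, Blanchard and Sharoff \cite{VBS} proposed to use the mode of the rate, which they called the most probable frequency $f_c$. They read it from histograms of observed rates and reported that these have a single maximum. They also described a percolation-like change of the tails as the bin width, or coarse grain, $\Delta f$ approaches $f_c$.

This description leaves two difficulties. First, the fraction of documents with rate above a given value does not involve the bins. A law whose histogram decays exponentially at one grain therefore obeys the same exponential bound at any other grain, and the reported change cannot be a transition of the underlying law. Second, observed rates contain counting noise, and the histogram gives no error bar for $f_c$. Statistical theory covers parts of the second problem. For observations without noise, minimax rates for the mode \cite{AQZ} and confidence sets valid in finite samples \cite{PK,WR} are known. For additive noise there are rates for the mode of a smooth density \cite{Wie} and multiscale tests of shape \cite{SMD}. For binomial counts, optimal rates are known in Wasserstein distance \cite{Vin}. The closest work is that of Lee and Kennedy \cite{LK}, who found, up to constant factors, the minimax rate for the value of a H\"older mixing density at a point, also for unequal lengths. To our knowledge, the accuracy with which counts determine the mode was not known even in order of magnitude.

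In this paper we show that a critical coarse grain does exist, as a limit of resolution, and we compute it with its exact constant. The corpus consists of $D$ documents of known lengths $L_1,\dots,L_D$. The rates $X_d\in[0,1]$ of the word are independent with a common law $P$, and given the rates, the counts $K_d$ are independent binomial variables with parameters $(L_d,X_d)$. The law $P$ is the sum of a point mass at zero, which allows for a word absent from most texts, and a density $\rho(x)$. We call $P$ \textit{unimodal about} $m$ if $\rho$ is nondecreasing on $(0,m)$ and nonincreasing on $(m,1)$. An interval computed from the counts is \textit{honest} at level $1-\alpha$ if it contains $m$ with probability at least $1-\alpha$ whenever $P$ is unimodal about $m$. Thus honesty presumes no smoothness and no bound on $\rho$.

The length of an honest interval depends on the true peak. Put $w(t)=\sgn(t)|t|^{\beta-1}$ with $\beta>0$. We evaluate the length at a fixed law whose density is absolutely continuous on $[0,1]$, is unimodal about $f_c\in(0,1)$, and satisfies
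\begin{equation}\label{A}
\rho'(x)=-(A+o(1))\,w(x-f_c),\qquad x\to f_c,
\end{equation}
for some $A>0$. Every smooth bell with nonzero curvature at the top, skewed or not, has $\beta=2$. For the lower bound we also assume that there is $\gamma\ge0$ such that, outside each neighborhood of $f_c$,
\begin{equation}\label{B}
|\rho'(x)|\ge c\,[x(1-x)]^{\gamma}
\end{equation}
with some $c>0$. Conditions on $\rho'$ are meant almost everywhere. Both conditions hold for all beta densities with an interior mode.

The corpus enters through the quantities
\begin{equation}\label{lam}
\lambda_{n,L}=\prod_{i=0}^{n-1}\frac{L-i}{L+i+2},\qquad
S(n)=\sum_{d=1}^D\lambda_{n,L_d},\qquad
\Phi(n)=\frac{S(n)}{n^{2\beta+1}} .
\end{equation}
Note that $\lambda_{n,L}=0$ for $n>L$, and that $S$ and $\Phi$ are nonincreasing. Let $j_1<j_2<\cdots$ be the positive zeros of $J_\nu$, where $\nu=(\beta-1)/2$, and set
\[
\kappa=2j_1,\qquad \sigma=\sqrt{f_c(1-f_c)},\qquad \Delta(n)=\kappa\sigma/n .
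\]

\medskip\noindent\textbf{Theorem.} \textit{For every $\alpha\in(0,1)$ there is an honest interval $\mathcal C$, depending only on $\alpha$, the counts and the lengths, with property (i) below. Let $P$ satisfy (\ref{A}), let $0<\varepsilon<1$, and consider any sequence of corpora and of integers $n\to\infty$.}

\textit{(i) If $\Phi(n)/\ln\ln n\to\infty$, then with probability tending to one all points of $\mathcal C$ lie within $(1+\varepsilon)\Delta(n)$ of $f_c$.}

\textit{(ii) If (\ref{B}) holds and $\Phi(n)\to0$, then for each $\tau\in(-\kappa,\kappa)$ there are unimodal laws $P_n$ with unique mode $f_c+(\tau+o(1))\sigma/n$ such that the total variation distance between the laws of $(K_1,\dots,K_D)$ under $P_n$ and under $P$ tends to zero. Consequently, every honest interval contains all points within $(1-\varepsilon)\Delta(n)$ of $f_c$ with $P$-probability at least $1-2\alpha-o(1)$.}

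\medskip\noindent\textbf{Corollary.} \textit{Assume (\ref{A}) and (\ref{B}). Let $n_*$ be the largest $n$ with $\Phi(n)\ge1$, and suppose that $n_*\to\infty$ and $n_*^2\ge L_{\max}\ln\ln n_*$, where $L_{\max}=\max_dL_d$. Put}
\begin{equation}\label{crit}
\Delta_c=\frac{2j_1\sqrt{f_c(1-f_c)}}{n_*}.
\end{equation}
\textit{If $\Delta f\ge(1+\varepsilon)\Delta_c$, the interval $\mathcal C$ lies in $[f_c-\Delta f,f_c+\Delta f]$ with probability tending to one. If $\Delta f\le(1-\varepsilon)\Delta_c$, no honest interval does so with probability above $\alpha+o(1)$.}

\medskip
The constant in (\ref{crit}) depends neither on $\alpha$ nor on the amplitude $A$, and it is attained without knowing $\beta$. To deduce the Corollary, we use $(1-y)/(1+y)\le e^{-2y}$ in (\ref{lam}), which gives
\begin{equation}\label{decay}
\lambda_{n,L}\le e^{-n^2/L},\qquad
S(n')\le S(n)\exp\Big[-\frac{n'^2-n^2}{L_{\max}+1}\Big]\quad(n'\ge n).
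\end{equation}
For fixed small $\delta>0$ and large $n_*$, comparison with $\Phi(n_*)\ge1$ and $\Phi(n_*+1)<1$ yields
\[
\Phi(\lfloor(1-\delta)n_*\rfloor)\ge(\ln n_*)^{\delta/2},\qquad
\Phi(\lceil(1+\delta)n_*\rceil)\le(\ln n_*)^{-\delta/2}.
\]
The Theorem applies at these two degrees. If the condition on $L_{\max}$ fails, the monotonicity of $S$ still shows that (i) and (ii) determine the optimal length within a factor $(\ln\ln n_*)^{1/(2\beta+1)+o(1)}$.

For documents of equal length the critical grain has the closed forms of Table \ref{T}. Let $L\to\infty$ and $L\le D^{b_0}$ for a fixed $b_0<2/(2\beta+1)$. Put
\[
\Lambda=\ln\big(DL^{-\beta-1/2}\big)\asymp\ln D,\qquad I(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r),
\]
and let $r$ be the largest number in $(0,1]$ with $I(r)\le\Lambda/L$. Comparing $-\ln\lambda_{n,L}=\sum_{i=1}^nI'\big(i/(L+1)\big)$ with an integral, we find for $n\le L$ of order $rL$ that
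\[
\ln\Phi(n)=\Lambda-(1+o(1))\,L\,I(n/L)+O(\ln\ln D).
\]
Since $I$ is convex and $I(0)=0$, it follows that $n_*\sim rL$. Also $n_*^2/L\asymp\min(L,\ln D)$, so the Corollary applies. The order of $1/n_*$ agrees with the resolution found in \cite{LK} for H\"older exponent $\beta$.

\begin{table}[ht]
\caption{Leading asymptotics for $D$ documents of common length $L\to\infty$. The last column refers to a bell-shaped peak, for which $j_1=\pi$.}
\label{T}
\begin{ruledtabular}
\begin{tabular}{lcc}
Document length & $n_*$ & $\Delta_c$ for $\beta=2$\\
\hline
$L\le\ln D/\ln4$ & $L$ & $2\pi\sigma/L$\\
$L\sim\ell\ln D$, $\ell>1/\ln4$ & $rL$, where $I(r)=1/\ell$ & $2\pi\sigma/(rL)$\\
$\ln D\ll L\le D^{b_0}$ & $\sqrt{L\Lambda}$ & $2\pi\sigma/\sqrt{L\Lambda}$
\end{tabular}
\end{ruledtabular}
\end{table}

We now prove the Theorem. The letters $c,C$ denote positive constants that do not depend on the corpus or on $n$, and $N$ denotes an arbitrarily large fixed exponent. The \textit{spectrum} of a function is the support of its Fourier transform. We write
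\[
x=\sin^2(\theta/2),\quad 0\le\theta\le\pi,\qquad \theta_c=\theta(f_c),\qquad \|\varphi\|^2=\int_0^\pi\varphi^2\,d\theta .
\]
Polynomials of degree $n$ in $x$ are cosine polynomials of degree $n$ in $\theta$, and $dx/d\theta=\sigma$ at $\theta_c$.

The first ingredient is the known spectral decomposition of binomial sampling \cite{Der,DKS}, on which \cite{LK} also relies. Let $X$ have the density $W\propto[x(1-x)]^{\gamma'}$ with $\gamma'\ge0$, and let $K$ be binomial with parameters $(L,X)$. The operator $(T\varphi)(k)=\E[\varphi(X)\,|\,K=k]$ maps $L^2(W)$ to the $L^2$ space of the law of $K$. The eigenfunctions of $T^*T$ are the orthogonal polynomials of $W$, and the one of degree $n$ has the eigenvalue
\begin{equation}\label{eig}
\prod_{i=0}^{n-1}\frac{L-i}{L+i+2+2\gamma'}\le\lambda_{n,L},
\end{equation}
with equality for $\gamma'=0$. A polynomial $\varphi$ of degree at most $L$ has the Bernstein expansion $\varphi(x)=\sum_kb(k)\binom Lkx^k(1-x)^{L-k}$. Thus $b(K)$ is an unbiased estimate of $\varphi(X)$, and $b(0)=\varphi(0)$.

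\medskip\noindent\textbf{Lemma 1.} \textit{If $\deg\varphi\le n$ and $1\le n\le L$, then}
\begin{equation}\label{bern}
\frac1{L+1}\sum_{k=0}^Lb(k)^2\le\frac{\|\varphi\|^2}{\lambda_{n,L}},\qquad
\lambda_{n,L}\max_k|b(k)|\le C\sqrt n\,\|\varphi\| .
\end{equation}

\noindent\textit{Proof.} For $\gamma'=0$ the count $K$ is uniform, $T^*$ is injective and $\varphi=T^*b$. Expanding $\varphi$ in orthogonal polynomials and using (\ref{eig}) and $dx\le d\theta$ gives the first inequality. This implies the second one when $L<4n$.

Let $L\ge4n$. The cosine coefficients of $\varphi$ have absolute sum at most $C\sqrt n\|\varphi\|$. By (\ref{decay}) it suffices to prove $|b(k)|\le Ce^{q^2/L}$ for $\varphi=\cos q\theta$ with $q\le L/4$. The substitution $x=-y^2/(1-y^2)$ shows that $(-1)^k\binom Lkb(k)$ is the coefficient of $y^{2k}$ in $(1+y)^{L+q}(1-y)^{L-q}$. For $k=0$ and $k=L$ we get $|b(k)|=1$. Otherwise put $u=k/L$ and apply Cauchy's formula on the circle $y=\sqrt{u/(1-u)}\,e^{i\psi}$. With $v=2\sqrt{u(1-u)}\cos\psi$, this gives
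\[
|b(k)|\binom Lku^k(1-u)^{L-k}\le\frac1{2\pi}\int_0^{2\pi}(1-v^2)^{(L-q)/2}(1+v)^q\,d\psi .
\]
The integrand is at most $e^{-3Lv^2/8+qv}\le e^{q^2/L-Lv^2/8}$, so the right side is at most $Ce^{q^2/L}[Lu(1-u)]^{-1/2}$. By Stirling's formula, the factor multiplying $|b(k)|$ is at least $c[Lu(1-u)]^{-1/2}$. \hfill$\square$

\medskip
The second ingredient produces the constant $\kappa$. It is the Gauss quadrature of Frappier--Olivier and Grozev--Rahman \cite{FO,GR}. If $G$ is an even entire function of exponential type at most one and $G(t)t^{2\nu+1}$ is integrable on $(0,\infty)$, then
\[
\int_0^\infty G(t)\,t^{2\nu+1}dt=2^{2\nu+3}\sum_{k\ge1}\frac{j_k^{2\nu}}{J_\nu'(j_k)^2}\,G(2j_k).
\]
We apply this to $G(t)=[F(t)-F(-t)]/t$, recalling that $2\nu+1=\beta$. For every entire $F$ of type at most one with $Fw$ integrable, we obtain
\begin{equation}\label{quad}
\int Fw\,dt=\int F\,d\mu,\qquad \mu=\sum_{k\ge1}\omega_k\,(\delta_{2j_k}-\delta_{-2j_k}),
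\end{equation}
where the weights $\omega_k$ are positive and grow at most polynomially. The measure $\mu$ has no mass in $(-\kappa,\kappa)$.

Fix an even positive Schwartz function $\chi_0$, strictly decreasing on $(0,\infty)$, with $\chi_0(0)=1$ and spectrum in $[-\frac12,\frac12]$. A suitable multiple of $\int_t^\infty s\,h(s)^2ds$ will do, where $h\ne0$ is a real even Schwartz function with spectrum in $[-\frac14,\frac14]$. Let $\mathcal F$ be the set of nonnegative Schwartz functions with spectrum inside $(-1,1)$.

\medskip\noindent\textbf{Lemma 2.} \textit{For each $\tau>\kappa$ there is $F\in\mathcal F$ such that}
\begin{equation}\label{ext}
\int Fw\,dt>0,\qquad \int(t-\tau)Fw\,dt<0 .
\end{equation}

\noindent\textit{Proof.} Following the method used for Logan's problem \cite{GIT}, take $F_0(t)=[t^{-\nu}J_\nu(t/2)/(t-\kappa)]^2$. This function is entire of type one, nonnegative, and $O(|t|^{-\beta-2})$ on the real line. It vanishes at every atom of $\mu$ except $t=\kappa$. By (\ref{quad}), the two integrals for $F_0$ equal $\omega_1F_0(\kappa)>0$ and $(\kappa-\tau)\omega_1F_0(\kappa)<0$. By dominated convergence, the function $F_0((1-\delta)t)\chi_0(\delta t)\in\mathcal F$ satisfies (\ref{ext}) for small $\delta$. \hfill$\square$

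\medskip
We can now define $\mathcal C$. Moment inequalities for unimodal laws go back to \cite{JR}. We test a multiscale family of them by mixing products of bets, as in \cite{WSR,WR}. Choose a countable subset of $\mathcal F$ that is dense in the Schwartz topology, and list it as $F_1,F_2,\dots$ with each member repeated infinitely often. For integers $i,l\ge1$ put $n=\lceil(1+1/i)^l\rceil$. For each center $\theta_0\in(in)^{-1}\mathbb Z\cap[0,\pi]$ put
\begin{equation}\label{Q}
Q(x)=x^2\sum_{z\in\mathbb Z}\sum_\pm F_i\big(n(\pm\theta-\theta_0+2\pi z)\big),\qquad
\varphi_m(x)=\frac d{dx}\big[(x-m)Q(x)\big].
\end{equation}
By Poisson summation, $Q$ is a nonnegative polynomial in $x$. For fixed $i$ its degree is at most $n$ once $n$ is large, and we discard the cases in which this fails. Let $b_d$ be the Bernstein coefficients of $\varphi_m$ in degree $L_d$. Set $Y_d=-\lambda_{n,L_d}b_d(K_d)$, with $Y_d=0$ if $L_d<n$, and define
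\begin{equation}\label{Ev}
\mathcal E(m)=\frac1{15}\sum_{i,l,p\ge1}\ \sum_{\theta_0}\frac{\prod_d(1+2^{-p}Y_d)}{\big[\,i\,l\,p\,(1+in|\theta_0-\theta(m)|)\big]^2}.
\end{equation}
Only \textit{admissible} terms are kept, namely those with $2^{-p}|Y_d|\le\frac12$ for all $d$ and all possible values of the counts. The interval $\mathcal C$ is the convex hull of $\{m\in[0,1]:\mathcal E(m)<1/\alpha\}$.

This interval is honest. If $P$ is unimodal about $m$, then $\rho$ is a mixture of indicators of intervals $[x_1,x_2]$ containing $m$, and
\[
\int_{x_1}^{x_2}\varphi_m\,dx=(x_2-m)Q(x_2)+(m-x_1)Q(x_1)\ge0 .
\]
The mass at zero contributes nothing because $\varphi_m(0)=0$. Hence $\E Y_d\le0$, and every admissible product has mean at most one. The weights in (\ref{Ev}) sum to at most $2(\pi^2/6)^4/15<1$. By Markov's inequality, $\mathcal E(m)\ge1/\alpha$ has probability at most $\alpha$.

Part (i) follows from the next statement, which treats one range of distances from $f_c$.

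\medskip\noindent\textbf{Lemma 3.} \textit{Let $\tau>\kappa$, $n_0\to\infty$, $1\le R\le n_0/\sigma$ and $\Phi(n_0)/\ln(R\ln n_0)\to\infty$. With probability tending to one, $\mathcal E(m)\ge1/\alpha$ for all $m\in[0,1]$ with $\tau\le n_0|m-f_c|/\sigma\le R$.}

\smallskip\noindent\textit{Proof.} We treat $m>f_c$; the other side is the same with $F(-t)$ in place of $F(t)$. Fix $\tau_1\in(\kappa,\tau)$. By Lemma 2 and density, some $F$ in our list satisfies (\ref{ext}) for $\tau_1$. Fix $i$ with $F_i=F$, so large that $(1+2/i)\tau_1\le\tau$ and that both inequalities hold uniformly for the shifts $F(t-s)$, $|s|\le1/i$. Let $n$ be the largest number of the form $\lceil(1+1/i)^l\rceil$ not exceeding $n_0$, and let $\theta_0$ be the center nearest to $\theta_c$. Write $S=S(n)$ and $\Phi=\Phi(n)\ge\Phi(n_0)$.

For large $n_0$, every $m$ under consideration is at least $m_1=f_c+\tau_1\sigma/n$. We have
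\begin{equation}\label{conv}
\varphi_m=\varphi^{(1)}+(y-1)\varphi^{(2)},\qquad
\varphi^{(1)}=\varphi_{m_1},\qquad \varphi^{(2)}=-\frac\sigma n\,Q',
\end{equation}
where $y=1+n(m-m_1)/\sigma\in[1,1+R]$. So $\varphi_m/y$ is a convex combination of two polynomials that do not depend on $m$.

Put $t=n(\theta-\theta_c)$ and $s=n(\theta_0-\theta_c)$. Then $x=f_c+\sigma t/n+O(t^2/n^2)$ and $Q=x^2F(t-s)+O(n^{-N})$ uniformly on $[0,1]$. We bound $Q'$ by differentiating (\ref{Q}) termwise away from the endpoints, and by Markov's polynomial inequality on $[0,f_c/2]$ and $[(1+f_c)/2,1]$. This gives $|\varphi^{(k)}|\le C(1+|t|)^{-N}$, and so $\|\varphi^{(k)}\|^2\le C/n$ for $k=1,2$. Both polynomials vanish at zero. Integration by parts, with boundary terms $O(n^{-N})$, and (\ref{A}) give
\begin{align*}
\E\varphi^{(1)}(X)&=Af_c^2(\sigma/n)^{\beta+1}\Big[\int(t-\tau_1)F(t-s)w(t)\,dt+o(1)\Big],\\
\E\varphi^{(2)}(X)&=-Af_c^2(\sigma/n)^{\beta+1}\Big[\int F(t-s)w(t)\,dt+o(1)\Big].
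\end{align*}
Both are at most $-cn^{-\beta-1}$.

Let $Y_d^{(k)}$ be the statistics built from $\varphi^{(k)}$. The density part of $P$ gives each value of $K_d$ probability at most $\rho(f_c)/(L_d+1)$, and $Y_d^{(k)}=0$ when $K_d=0$. Lemma 1 therefore yields
\[
\E\sum_dY_d^{(k)}\ge cSn^{-\beta-1},\qquad
\E\sum_d\big(Y_d^{(k)}\big)^2\le CS/n,\qquad |Y_d^{(k)}|\le C .
\]
Let $H\to\infty$ so slowly that $H\le\ln n$ and $\Phi/[H^2\ln(R\ln n)]\to\infty$. Since $\Phi\to\infty$, the inequalities of Chebyshev and Markov show that, with probability tending to one,
\[
\sum_dY_d^{(k)}\ge\tfrac c2Sn^{-\beta-1},\qquad \sum_d\big(Y_d^{(k)}\big)^2\le HS/n,\qquad k=1,2 .
\]
By (\ref{conv}) and convexity, on this event the same bounds hold for $Y_d/y$, for all our $m$ at once. Given $m$, choose $p$ so that $2^{-p}y$ lies between $\frac12n^{-\beta}H^{-2}$ and $n^{-\beta}H^{-2}$. The corresponding term is admissible for large $n$. Since $\ln(1+u)\ge u-u^2$ for $|u|\le\frac12$,
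\[
\ln\prod_d(1+2^{-p}Y_d)\ge\frac{c\,\Phi}{4H^2}-\frac{\Phi}{H^3}.
\]
For this term $l$ and $p$ are $O(\ln n)$, and $n|\theta_0-\theta(m)|\le CR$. Its weight in (\ref{Ev}) is thus at least $c(R\ln n)^{-4}$. Hence $\mathcal E(m)\to\infty$ uniformly in $m$. \hfill$\square$

\medskip
To obtain (i), put $\tau=(1+\varepsilon)\kappa$ and use Lemma 3 twice. The choice $n_0=n$, $R=\ln n$ excludes distances from $\tau\sigma/n$ to $\sigma(\ln n)/n$. The choice $n_0=\lceil\tau n/\ln n\rceil$, $R=n_0/\sigma$ excludes all larger distances. The latter is allowed because $\Phi(n_0)\ge(n/n_0)^{2\beta+1}\Phi(n)\ge c\,\Phi(n)\ln n$.

We turn to (ii), which uses a two-point argument of the usual kind \cite{Low}. The task is to move the peak while preserving both unimodality and the first $n$ moments. The idea comes from (\ref{quad}): replacing $w$ by $\mu$ turns the peak into a staircase with a flat top. For $\beta=2$ this staircase is a histogram of grain $\Delta(n)$ whose highest bin has double width. We must localize this replacement and tilt the flat top.

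Fix $\tau\in(-\kappa,\kappa)$, and choose $1<a_1<a_2<a$ with $\kappa/a>|\tau|$. Rescaling (\ref{quad}) gives a measure $\mu_a$ that agrees with $w\,dt$ on Schwartz functions with spectrum in $[-a,a]$. Its atoms $\pm2j_k/a$ carry the sign of $t-\tau$. Let $g$ be a real even Schwartz function whose Fourier transform equals one on $[-a_1,a_1]$ and vanishes outside $[-a_2,a_2]$. With $e=a-a_2$, put
\[
\chi(t)=\frac{\chi_0(e(t-\tau/2))}{\chi_0(e\tau/2)} .
\]
For every $s$ the function $\chi(t)g(s-t)$ has spectrum in $[-a,a]$, so that
\begin{equation}\label{gap}
[\chi\,(\mu_a-w)]*g=0 .
\end{equation}
Moreover, $\chi>1$ between $0$ and $\tau$, and $\chi<1$ outside this segment. Therefore $(1-\chi)w$ has the sign of $t-\tau$ for $t\ne0,\tau$.

We need a margin at these two points as well. Let $U$ be an open neighborhood of $\{0,\tau\}$ whose length is at most $1/(2\sup|g|)$, and let $B(t)=\sgn(t-\tau)\mathbf 1_U(t)$. Then $B*g$ is a Schwartz function and $|B*g|\le\frac12$. Outside $U$ we have $|(1-\chi)w|\ge c/(1+|t|)$. Hence, for a small fixed $\delta>0$,
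\begin{equation}\label{margin}
\sgn(t-\tau)\Big[\tfrac12(1-\chi)w+\delta\,(B-B*g)\Big]\ge\frac c{1+|t|}\qquad(t\ne0,\tau).
\end{equation}

To return to the interval $[0,1]$, define $x(t)=\sin^2[(\theta_c+t/n)/2]$ for all real $t$. This is a bijection from $I_n=[-n\theta_c,n(\pi-\theta_c)]$ onto $[0,1]$. Define $w_n$ on $I_n$ by
\[
-\rho'(x)\,dx=A(\sigma/n)^\beta\,w_n(t)\,dt .
\]
By (\ref{A}), $w_n/w\to1$ uniformly on $J=[-\sqrt n,\sqrt n]$. As in \cite{LK}, we protect the endpoints by a polynomial factor. Fix an integer $M\ge\gamma+1$ and put $v(t)=[x(t)(1-x(t))/\sigma^2]^M$. This function is bounded and tends to one uniformly on $J$. Define
\begin{equation}\label{Z}
V=\mathbf 1_J\,\chi\,(\mu_a-w_n)+\delta B,\qquad u=(V/v)*g,\qquad Z=V-vu .
\end{equation}
The measure $V/v-\chi(\mu_a-w)-\delta B$ tends to zero in total variation, even after multiplication by $(1+|t|)^N$. By (\ref{gap}),
\begin{equation}\label{u}
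\sup_t\,(1+|t|)^N\,|u-\delta B*g|\to0 .
\end{equation}

Let $\zeta$ be the image of $A(\sigma/n)^\beta Z$ under the map $t\mapsto x(t)$. Put $\eta(x)=-\zeta([0,x])$ and $\rho_n=\rho+\eta$. Let $P_n$ have the density part $\rho_n$ and the same mass at zero as $P$. Three properties remain to be checked.

First, $\eta$ has vanishing moments. If $G$ is a polynomial of degree at most $n$, then $G(x(t))v(t)$ is a trigonometric polynomial with frequencies at most $1+2M/n\le a_1$. Convolution with $g$ leaves it unchanged. Since $Z=v\,[V/v-(V/v)*g]$, we get $\int G\,d\zeta=0$. Thus $\eta(0)=\eta(1)=0$, and integration by parts shows that $\eta$ is orthogonal to all polynomials of degree less than $n$. In particular, $P_n$ has total mass one.

Second, $\rho_n$ is unimodal. In the coordinate $t\in I_n$, the measure $-d\rho_n$ is a positive multiple of $w_n+V-v\tilde u$, where $\tilde u(t)$ is the sum of $u$ over all preimages of $x(t)$. The preimages other than $t$ lie in two progressions of step $2\pi n$, at distance at least $cn$ from the origin. So $\tilde u=u+O(n^{-N})$ on $I_n$. On $J$ our measure equals
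\[
\chi\mu_a+(1-\chi)w_n+\delta B-v\tilde u .
\]
Its atoms have the sign of $t-\tau$. By (\ref{margin}), (\ref{u}) and $w_n/w\ge\frac12$, its density has strictly that sign for large $n$. On $I_n\setminus J$ we have $V=0$ and $|\tilde u|\le Cn^{-2}$, while (\ref{A}) and (\ref{B}) give $|w_n|\ge cv/n$. The sign there is that of $w_n$, which is again the sign of $t-\tau$. Hence $\rho_n$ increases strictly up to $x(\tau)=f_c+\tau\sigma/n+O(n^{-2})$ and decreases strictly afterwards. It agrees with $\rho$ at both endpoints, so it is nonnegative.

Third, $\eta$ is small. The measure $Z$ has total mass zero, and $\int(1+|t|)^Nd|Z|\le C$. Therefore $|\eta(x(t))|\le Cn^{-\beta}(1+|t|)^{-N}$ on $I_n$. On $[0,f_c/2]$ and $[(1+f_c)/2,1]$, the factor $v$ improves this to $|\eta|\le Cn^{-N}[x(1-x)]^M$. For the probability density $W\propto[x(1-x)]^{\gamma+1}$ we obtain
\begin{equation}\label{small}
\int_0^1\frac{\eta^2}W\,dx\le Cn^{-2\beta-1}.
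\end{equation}

Now consider one document of length $L$. Let $q(k)$ be the law of its count when the rate has density $W$. Integrating (\ref{B}) gives $\rho\ge cW$, so under $P$ the count equals $k$ with probability at least $cq(k)$. Passing to $P_n$ changes this probability by $q(k)\,T(\eta/W)(k)$. The function $\eta/W$ is orthogonal in $L^2(W)$ to polynomials of degree less than $n$. By (\ref{eig}) and (\ref{small}), the chi-square divergence between the two laws of the count is at most
\[
\frac1c\sum_kq(k)\big[T(\eta/W)(k)\big]^2\le C\lambda_{n,L}\,n^{-2\beta-1}.
\]
The documents are independent, so the divergence for the whole corpus is at most $e^{C\Phi(n)}-1$. It tends to zero, and so does the total variation distance. An honest interval covers $x(\tau)$ with $P_n$-probability at least $1-\alpha$, and hence with $P$-probability at least $1-\alpha-o(1)$. Taking $\tau=\pm(1-\varepsilon/2)\kappa$ completes the proof of the Theorem.

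In summary, a single peak is enough to give the most probable frequency a rigorous error bar, and the coarse grain has a critical value (\ref{crit}) below which no such error bar can be drawn. Table \ref{T} shows that this value is governed mainly by the length of the texts. More documents of the same length help only through $\sqrt{\ln D}$, and to leading order they stop helping once $D\ge4^L$. The results have three limitations. They assume that occurrences within a document are independent given its rate. The statements on length are asymptotic for a fixed law obeying (\ref{A}), are not claimed to be uniform as $f_c\to0$, and have not been tested on a corpus. Finally, for documents so long that the condition of the Corollary fails, a power of $\ln\ln n_*$ separates our two bounds, and the exact constant in that regime remains open.

\end{document}
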